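\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=30mm,bottom=30mm,left=22mm,right=22mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\Re}{\operatorname{Re}}

\title{The $L^1$-norm of exponential sums\\ and Freiman isomorphisms of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A\subset\Z^d$ be genuinely $d$-dimensional, with at least $n_1$ points in every row, at least $n_2$ rows in every planar slice, and so on. We prove that if $B\subset\Z$ is Freiman isomorphic to $A$, then the exponential sum of $B$ has $L^1$-norm at least $c_d\log n_1\cdots\log n_d$, which is best possible up to the constant. The degree of the isomorphism need only be a power of $\log\log(n_1\cdots n_d)$. For $d=3$ Petridis obtained roughly the square root of this bound from an isomorphism of degree $62\log n_1\log n_2\log n_3$, and he left the case $d=2$ open.
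\end{abstract}

\section{Introduction}

First a word on notation. The letters $C$ and $c$ denote positive absolute constants, whose values may change from line to line. We write $C_d$ and $c_d$ when they may depend on $d$. The $l$-fold sumset of $X$ is $lX$, with $0X=\{0\}$.

Let $e(t)=\exp(2\pi it)$. To a finite set $A\subset\Z^d$ we attach the \emph{exponential sum}
$$F_A(x)=\sum_{a\in A}e(a\cdot x),\qquad x\in\T^d .$$
Norms, convolutions and the inner product $\langle f,g\rangle=\int f\bar g$ refer to the Haar probability measure. A \emph{polynomial} on a torus is a trigonometric polynomial. The \emph{spectrum} of $f$ is the support of $\hat f$, and $\|f\|_{\cA}=\sum_y|\hat f(y)|$.

Littlewood's conjecture on the least possible value of $\|F_A\|_1$ was settled in \cite{MPS} and \cite{Konyagin}.

\begin{theorem}[McGehee--Pigno--Smith, Konyagin]\label{MPSK}
Every finite non-empty $A\subset\Z$ satisfies $\|F_A\|_1\geq c\log|A|$.
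\end{theorem}

Arithmetic progressions attain this order of magnitude, while a box in $\Z^d$ gives a product of $d$ logarithms. G.~Petridis \cite{Petridis} investigated how much of this gain survives for sets that resemble a box only loosely.

\begin{definition}
Let $A\subset\Z^d$ be finite and non-empty, and let $0\leq i\leq d$. An \emph{$i$-slice} of $A$ is a non-empty subset obtained by fixing the coordinates $i+1,\dots,d$. We call $A$ \emph{$(n_1,\dots,n_d)$-dimensional} if, for $1\leq i\leq d$, every $i$-slice contains at least $n_i$ different $(i-1)$-slices.
\end{definition}

So the $0$-slices are the points, the $1$-slices are the rows and the only $d$-slice is $A$. B.~Hanson \cite{Hanson} proved that such sets satisfy $\|F_A\|_1\geq c^d\log n_1\cdots\log n_d$. This sharpened the first main theorem of \cite{Petridis} and answered a question of W.T.~Gowers. The second main theorem of \cite{Petridis} is about sets of integers, where there are no coordinates to integrate over one at a time.

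\begin{definition}
A bijection $\theta:A\to B$ between subsets of abelian groups is a \emph{Freiman isomorphism of degree $k$} if, for all $a_1,\dots,a_k,a_1',\dots,a_k'\in A$, the equations $\sum a_j=\sum a_j'$ and $\sum\theta(a_j)=\sum\theta(a_j')$ are equivalent.
\end{definition}

\begin{theorem}[Petridis]\label{Pet}
Let $A\subset\Z^3$ be $(s,r,p)$-dimensional and let $B\subset\Z$ be Freiman isomorphic to $A$ of degree $62\log s\log r\log p$. Then
$$\|F_B\|_1\geq c\left(\frac{\log s\,\log r\,\log p}{\log\log s\,\log\log r\,\log\log p}\right)^{1/2}.$$
\end{theorem}

Petridis expected that the bound could be improved, that a smaller degree would do, and that two dimensions should already force a power of the logarithm greater than one. Our main result confirms all three expectations.

\begin{theorem}\label{Main}
Let $n_1,\dots,n_d\geq3$ and let $A\subset\Z^d$ be $(n_1,\dots,n_d)$-dimensional. Suppose that $B\subset\Z$ is Freiman isomorphic to $A$ of degree
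$$k\geq\big(\log\log(n_1\cdots n_d)\big)^{C_d}.$$
Then
$$\|F_B\|_1\geq c_d\,\log n_1\cdots\log n_d .$$
\end{theorem}

No relation between the $n_i$ is assumed, and the slices may have very different sizes. When $n_1\cdots n_d$ is large in terms of $d$, the proof gives $c_d=c^d$.

The lower bound has the correct order for all $n_1,\dots,n_d$. Indeed, let $A=\prod_i\{1,\dots,n_i\}$ and $B_q=\{\sum_i a_iq^i:a\in A\}$. For large $q$ these sets are Freiman isomorphic of any prescribed degree. Each even moment of $|F_{B_q}|$ therefore eventually equals that of $|F_A|$, and so $\|F_{B_q}\|_1\to\|F_A\|_1\leq C^d\prod_i\log n_i$. We do not know whether a bounded degree suffices in Theorem~\ref{Main}.

A product of $d$ logarithms was known for sets of integers under other hypotheses. Hanson \cite{Hanson} obtained it for sets that are assembled recursively from blocks separated by gaps, which is not a Freiman invariant condition. A.~Burgin and J.~Mao \cite[Sect.~2]{BM} showed that an isomorphism of degree $k$ changes $\|F_A\|_1$ by at most $C|A|/k$. This transfers Hanson's bound from $\Z^d$ to $\Z$ when $k$ is nearly as large as $|A|$. The inverse theorems of T.F.~Bloom and B.J.~Green \cite{BG} and of A.E.~Alsalem \cite{Alsalem} address the range $\|F_B\|_1=O(\log|B|)$.

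On the way to Theorem~\ref{Main} we prove a comparison that holds for arbitrary sets and does not involve their size.

\begin{theorem}\label{Quasi}
Let $M\geq2$ and let $B\subset\Z$ be finite with $\|F_B\|_1\leq M$. If $A\subset\Z^d$ is Freiman isomorphic to $B$ of degree at least $C\log M$, then $\|F_A\|_1\leq\exp(C\log^2M)$.
\end{theorem}

The paper is laid out as follows. In Sect.~\ref{SecPoly} we outline the argument and give a polynomial form of the McGehee--Pigno--Smith construction. In Sect.~\ref{SecTransfer} we prove Theorem~\ref{Quasi} and a criterion for a test function to survive a Freiman isomorphism. Sect.~\ref{SecDamp} supplies cut-off functions that meet this criterion. Theorem~\ref{Main} is proved in Sect.~\ref{SecMain}, and Sect.~\ref{SecEnd} discusses what remains open.

\section{The method of McGehee, Pigno and Smith for polynomials}\label{SecPoly}

We look for a bounded test function that has a large inner product with $F_B$. The set $A$ has about $\prod_i\log n_i$ scales, and each should contribute a constant. As in \cite{Petridis}, we build test functions one dimension at a time, from short sums and differences of elements of the set, because a Freiman isomorphism respects these. Our degree is so small that one such polynomial can handle only a short block of scales. We therefore make one polynomial for each block, and multiply it by cut-offs which nearly vanish where the polynomials of later blocks are large. The cut-offs are not polynomials of small degree. However, they vary so slowly that their Taylor expansions can be used in their place.

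This section deals with one block in one direction. We work on $\T^{d+1}$, with variables $x_0,\dots,x_d$ and frequencies $y=(y_0,\dots,y_d)$. Fix a direction $i$. We obtain $f^\flat$ from $f$ by multiplying $\hat f(y)$ by $2$, $1$ or $0$ according as $y_i$ is negative, zero or positive. For real $f$ we have
$$\Re f^\flat=f,\qquad\|f^\flat\|_{\cA}=\|f\|_{\cA},\qquad\|f^\flat\|_2\leq\sqrt2\,\|f\|_2 .$$
We also write
$$\|f\|_{[i]}=\max_{n\in\Z}\sum_{y:\,y_i=n}|\hat f(y)| .$$

\begin{definition}
Let $\Omega\subset\Z^{d+1}$. A \emph{word of length at most $\ell$} in $\Omega$ is a sum of at most $\ell$ elements of $\Omega\cup(-\Omega)$. A polynomial $f$ has \emph{complexity at most $\ell$} relative to $\Omega$ if its spectrum consists of such words and $\|f\|_{\cA}\leq e^\ell$.
\end{definition}

\begin{lemma}\label{Poly}
There are an integer $\lambda\geq2$ and a number $0<c_0<1$, both absolute, with the following property. Let $J$ be a sufficiently large integer and $I$ a non-empty set of at most $J$ consecutive non-negative integers. Put
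$$T=\lambda^{\max I},\qquad w_r=c_0\sum_{j\in I:\ \lambda^j\geq r}\lambda^{-j}\quad(1\leq r\leq T).$$
Let $h_1<\dots<h_T$ and $a_{i+1},\dots,a_d$ be integers, and let $\Phi_1,\dots,\Phi_T$ be polynomials such that
\begin{itemize}
\item[(A)] $|\Phi_r|\leq1$ and $\Phi_r$ has complexity at most $J^{1/20}$;
\item[(B)] the spectrum of $\Phi_r$ lies in $\{y_i=h_r,\ y_{i+1}=a_{i+1},\dots,y_d=a_d\}$.
\end{itemize}
Then there are polynomials $G$ and $s\geq0$ such that
\begin{itemize}
\item[(i)] $|G|\leq1$ and $G$ has complexity at most $J^5$;
\item[(ii)] the spectrum of $G$ lies in $\{y_i\leq h_T,\ y_{i+1}=a_{i+1},\dots,y_d=a_d\}$, and the part of $G$ with $y_i=h_r$ is exactly $w_r\Phi_r$;
\item[(iii)] $|G|^2\leq Js$ and $s\leq J^2\sum_rw_r|\Phi_r|^2$ everywhere;
\item[(iv)] $s$ depends only on $x_0,\dots,x_i$, has complexity at most $J^{1/8}$, and satisfies $\|s\|_{[i]}\leq\exp(J^{1/8})\lambda^{-\min I}$.
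\end{itemize}
\end{lemma}

\begin{proof}
Until the last step we freeze all variables except $x_i$, and norms and convolutions are taken in $x_i$. For $j\in I$ let
$$t_j=\lambda^j,\qquad D_j=\sum_{r\leq t_j}e(h_rx_i),\qquad\Psi_j=\frac1{t_j}\sum_{r\leq t_j}\Phi_r .$$
The quantity $\gamma=\max_jt_j^{-1}\sum_{r\leq t_j}|\Phi_r|^2$ does not depend on $x_i$ and is at most $1$.

\emph{Step 1: majorants.} For a sequence $f=(f_j)_{j\in I}$ of real polynomials, extended by zero outside $I$, define
$$N(f)=\max_j\max\big(\|f_j\|_{\cA},\,t_j\|f_j\|_1\big),\qquad H_j(f)=\sum_{r\geq1}r^2f_{j+r}^\flat,$$
and $\mathcal Q(f)_j=t_j^{-1}|D_j|^2*|H_j(f)|^2$. Let $\delta=2^{-21}$. Since $\|f_j\|_2\leq t_j^{-1/2}N(f)$, we can fix $\lambda$ so large that
\begin{equation}\label{Hsmall}
\|H_j(f)\|_2\leq\delta\,t_j^{-1/2}N(f).
\end{equation}
The kernel $t_j^{-1}|D_j|^2$ has integral $1$. Its Fourier coefficients lie in $[0,1]$ and add up to $t_j$. Hence \eqref{Hsmall} gives
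$$N\big(\mathcal Q(f)-\mathcal Q(f')\big)\leq\delta^2\big(N(f)+N(f')\big)N(f-f').$$
Set $s^{(0)}=0$ and $s_j^{(q+1)}=|\Psi_j|^2+\mathcal Q(s^{(q)})_j$. These polynomials are non-negative and $N(s^{(1)})\leq\gamma$. By induction $N(s^{(q)})\leq2\gamma$ and $N(s^{(q+1)}-s^{(q)})\leq2^{-40q}$. We take
$$p=\lceil\tfrac1{20}\log_2J\rceil,\qquad H_j=H_j(s^{(p)}),\qquad s_j=s_j^{(p+1)},\qquad s=\sum_{j\in I}s_j .$$
Then $\Re H_j\geq0$, $|H_j|\leq2J^3$, $s_j\leq2\gamma$ and $s_j\leq s_j^{(p)}+J^{-2}$. The second inequality in (iii) follows, because $c_0\gamma\leq\sum_rw_r|\Phi_r|^2$ and $J$ is large.

\emph{Step 2: the test function.} Let $\tau$ be the Taylor polynomial of $e^{-z}$ of degree $20J^3$. For $\Re z\geq0$ and $|z|\leq2J^3$ we have $|\tau(z)-e^{-z}|\leq\min(1/J,|z|)$. So $u_j=1-(1-\tau(H_j))^2$ has no positive frequencies and satisfies
$$|u_j|\leq4\big(e^{-\Re H_j}+1/J\big),\qquad|1-u_j|\leq4|H_j|^2 .$$
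Define $\Psi_j^{(0)}=\Psi_j$, $\Psi_j^{(n+1)}=D_j*\big((1-u_j)\Psi_j^{(n)}\big)$ and
$$G=c_0\sum_{j\in I}\Big(\Psi_j^{(J)}+u_j\sum_{n=0}^{J-1}\Psi_j^{(n)}\Big).$$
No frequency of $u_j\Psi_j^{(n)}$ exceeds $h_{t_j}$, so its part with frequencies in $\{h_1,\dots,h_T\}$ is $\Psi_j^{(n)}-\Psi_j^{(n+1)}$. The corresponding part of $G$ thus telescopes to $c_0\sum_j\Psi_j=\sum_rw_r\Phi_r$. By (B), neither $s_j^{(q)}$ nor $u_j$ depends on $x_{i+1},\dots,x_d$. This proves (ii).

\emph{Step 3: pointwise bounds.} The Cauchy--Schwarz inequality and \eqref{Hsmall} give
$$|\Psi_j^{(n+1)}|\leq4\|\Psi_j^{(n)}\|_\infty\|H_j\|_2\big(|D_j|^2*|H_j|^2\big)^{1/2}\leq8\delta\,\|\Psi_j^{(n)}\|_\infty\sqrt{s_j}.$$
As $|\Psi_j|^2\leq s_j\leq2$, it follows that $|\Psi_j^{(n)}|\leq2^{-n}\sqrt{s_j}$. Therefore
$$|G|\leq9c_0\sum_j\sqrt{s_j}\,\big(e^{-\Re H_j}+1/J\big).$$
For small $c_0$ this implies $|G|^2\leq Js$. Now let $\Sigma_j=\sum_{j'>j}(s_{j'}^{(p)})^{1/2}$. Then $\Sigma_j^2\leq2\Re H_j$ by Cauchy--Schwarz, and so
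$$|G|\leq Cc_0\Big(1+\sum_j(\Sigma_{j-1}-\Sigma_j)e^{-\Sigma_j^2/2}\Big).$$
The last sum is a Riemann sum for a Gaussian with steps at most $\sqrt2$, so it is at most $C$. We fix $c_0$ small enough that $|G|\leq1$.

\emph{Step 4: complexity.} We return to all $d+1$ variables and put $\ell=J^{1/20}$. The norm $\|f\|_*=\max(\|f\|_{\cA},\lambda^{\min I}\|f\|_{[i]})$ is submultiplicative, and $\|\Psi_j\|_*\leq e^\ell$. So $\alpha_q=\max_j\|s_j^{(q)}\|_*$ satisfies $\alpha_{q+1}\leq e^{2\ell}+4J^6\alpha_q^2$. By induction
$$8J^6\alpha_{q+1}\leq(8J^6e^{2\ell})^{2^q}.$$
The spectrum of $s_j^{(q)}$ consists of words of length at most $2^q\ell$. Since $2^p\leq2J^{1/20}$, the complexities of $s$ and $H_j$ are at most $CJ^{1/10}$, and $\|s\|_*\leq\exp(CJ^{1/10})$. This gives (iv). Finally, $u_j$ has complexity at most $CJ^{3+1/10}$, and so $G$ has complexity at most $CJ^{4+1/10}\leq J^5$.
\end{proof}

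\section{Transferring test functions along a Freiman isomorphism}\label{SecTransfer}

We first show that an exponential sum of small norm can be factorised inside a small sumset. The proof uses repeatedly that convolution with $F_B$ is a projection.

\begin{lemma}\label{Factor}
Let $M\geq2$, and let $B\subset\Z$ be finite with $0\in B$ and $\|F_B\|_1\leq M$. There are a positive integer $l\leq C\log M$ and finitely many polynomials $U_\nu,V_\nu$ with spectra in $lB$ such that
$$F_B=\sum_\nu V_\nu\overline{U_\nu},\qquad\sum_\nu\|U_\nu\|_2\|V_\nu\|_2\leq Q_0,\qquad\text{where }Q_0=\exp(C\log^2M).$$
\end{lemma}

\begin{proof}
For bounded $\psi$ let $\|\psi\|_{(n)}$ be the supremum of $\|\psi U\|_2$ over all $U$ with spectrum in $nB$ and $\|U\|_2\leq1$. These norms increase with $n$, and $\|\psi\|_{(0)}=\|\psi\|_2$. They are translation invariant, so $\|F_B*\psi\|_{(n)}\leq M\|\psi\|_{(n)}$. By Theorem~\ref{MPSK} there is a positive integer $q\leq C\log M$ with $2^{1-2^q}|B|^{1/2}\leq1$. We claim that every $G$ with spectrum in $B$ satisfies
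\begin{equation}\label{LocGlob}
\|G\|_\infty\leq(4M)^{q+1}\|G\|_{(q)}.
\end{equation}

Suppose $\|G\|_{(q)}=1$. Let $\psi_j$ be equal to $G$ where $|G|>(4M)^j$ and to zero elsewhere, and let $G_j=F_B*\psi_j$. As $G=F_B*G$, we have
$$\|G-G_j\|_\infty\leq M(4M)^j .$$
So $|G_j|\geq2M$ wherever $\psi_{j+1}\neq0$, and hence $|\psi_{j+1}|\leq|\psi_jG_j|/2M$ everywhere. If $U$ has spectrum in $nB$, then $G_jU$ has spectrum in $(n+1)B$. Therefore
$$\|\psi_{j+1}\|_{(n)}\leq\frac1{2M}\|\psi_j\|_{(n+1)}\|G_j\|_{(n)}\leq\frac12\|\psi_j\|_{(n+1)}^2 .$$
By induction $\|\psi_j\|_{(q-j)}\leq2^{1-2^j}$ for $j\leq q$. In particular $\|G_q\|_\infty\leq|B|^{1/2}\|\psi_q\|_2\leq1$, and \eqref{LocGlob} follows.

Let $l=q+1$, and let $\mathcal C$ be the set of products $V\overline U$ in which $U$ and $V$ have spectra in $lB$ and $L^2$-norms at most $1$. It is a compact subset of a finite-dimensional space, and it is invariant under translations and under multiplication by unimodular constants. For any polynomial $\psi$, inequality \eqref{LocGlob} with $G=F_B*\psi$ gives
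$$|\langle\psi,F_B\rangle|=|G(0)|\leq(4M)^l\sup_{f\in\mathcal C}|\langle G,f\rangle|\leq M(4M)^l\sup_{f\in\mathcal C}|\langle\psi,f\rangle| .$$
By the separation theorem $F_B$ lies in $M(4M)^l$ times the convex hull of $\mathcal C$.
\end{proof}

Now let $\theta:A\to B$ be a Freiman isomorphism of degree $k$, where $A\subset\Z^d$, $B\subset\Z$ and $\|F_B\|_1\leq M$. After translating both sets we may assume that $0\in A$ and $\theta(0)=0$. We work with the graph
$$\Lambda=\{(\theta(a),a):a\in A\}\subset\Z^{d+1},\qquad F=F_\Lambda .$$
Let $m$ be the Haar measure on $\T^{d+1}$ and $m_0$ the Haar measure on the circle $x_1=\dots=x_d=0$. On that circle $F$ equals $F_B$.

A polynomial has \emph{length at most $\ell$} if its spectrum consists of words of length at most $\ell$ in $\Lambda$. If a word $y$ of length at most $k$ has $y_0=0$, then $y=0$, as one sees by padding both sides of the relation with zeros. Hence
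\begin{equation}\label{Same}
\int f\,dm=\int f\,dm_0\qquad\text{for every polynomial $f$ of length at most $k$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Quasi}]
We may assume $k\geq4l$. The polynomials of Lemma~\ref{Factor} extend uniquely from the circle to polynomials on $\T^{d+1}$ with spectra in $l\Lambda$. The extensions have the same $L^2$-norms, and we keep their names. Applying \eqref{Same} to $|F-\sum V_\nu\overline{U_\nu}|^2$ gives
\begin{equation}\label{Lifted}
F=\sum_\nu V_\nu\overline{U_\nu}\qquad\text{on }\T^{d+1}.
\end{equation}
An element of $l\Lambda$ is determined by its last $d$ coordinates. So Cauchy--Schwarz and Parseval's identity yield
\begin{equation}\label{Fibre}
\int|F|\,dx_1\cdots dx_d\leq Q_0\qquad\text{for every }x_0 .
\end{equation}
The case $x_0=0$ is the theorem.
\end{proof}

From now on $M$ is large, and we assume
$$L=\log M,\qquad Q=\exp(L^4),\qquad k\geq L^3 .$$

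\begin{lemma}\label{Kernel}
There is an even polynomial $K\geq0$ of length at most $2l^2$ such that $\int K\,dm=1$ and $\hat K\geq1/Q$ on $l\Lambda$.
\end{lemma}

\begin{proof}
Rescale so that $\|U_\nu\|_2=\|V_\nu\|_2$. Let $\mu$ be the probability measure on $l\Lambda$ proportional to $\sum_\nu(|\hat U_\nu|^2+|\hat V_\nu|^2)$. For $a\in\Lambda$, identity \eqref{Lifted} and Cauchy--Schwarz give
$$1=\hat F(a)\leq2Q_0\sum_z\sqrt{\mu(z+a)\mu(z)} .$$
Put $K(x)=\big|\sum_z\sqrt{\mu^{*l}(z)}\,e(z\cdot x)\big|^2$. If $y=a_1+\dots+a_l$ with $a_j\in\Lambda$, then by Cauchy--Schwarz again
$$\hat K(y)=\sum_z\sqrt{\mu^{*l}(z+y)\mu^{*l}(z)}\geq\prod_{j=1}^l\sum_z\sqrt{\mu(z+a_j)\mu(z)}\geq(2Q_0)^{-l}\geq\frac1Q .$$
The other properties are clear.
\end{proof}

\begin{definition}
A \emph{weight} is a strictly positive polynomial $Z$ of length at most $k/2$ with $K*Z\leq4Z$. We write
$$\omega_Z(x,x')=\max\Big(\frac{Z(x)}{Z(x')},\frac{Z(x')}{Z(x)}\Big).$$
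\end{definition}

All random objects below take finitely many values. The next lemma allows a test function to be approximated by a different polynomial around each point, with an error that grows with the ratio of the weights. It is in the spirit of the commutator estimates of Coifman, Rochberg and Weiss \cite{CRW}.

\begin{lemma}\label{Transfer}
Let $g$ be continuous on $\T^{d+1}$ and let $Z$ be a random weight. Suppose that for every $x$ there is a polynomial $P_x$ of length at most $k/2$ such that
$$|g(x')-P_x(x')|\leq\varepsilon\,\E\,\omega_Z(x,x')^{1/2}\qquad\text{for all }x'.$$
Then $\big|\int g\overline F\,d(m-m_0)\big|\leq8\varepsilon Q^2$.
\end{lemma}

\begin{proof}
Let $U$ and $V$ have spectra in $l\Lambda$, and put
$$\Delta(x)=\int K(x-x')g(x')U(x')\,d(m-m_0)(x').$$
Then
$$\Big|\int gU\overline V\,d(m-m_0)\Big|=\Big|\sum_{y\in l\Lambda}\frac{\hat\Delta(y)\overline{\hat V(y)}}{\hat K(y)}\Big|\leq Q\|\Delta\|_2\|V\|_2 .$$
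In view of \eqref{Lifted} it is enough to show that $\|\Delta\|_2\leq8\varepsilon\|U\|_2$.

By \eqref{Same}, replacing $g$ with $g-P_x$ does not change $\Delta(x)$. So $|\Delta|$ is at most $\varepsilon$ times the expectation of the sum of the four functions
$$\Delta_{m',\pm}(x)=\int K(x-x')\Big(\frac{Z(x')}{Z(x)}\Big)^{\pm1/2}|U(x')|\,dm'(x'),\qquad m'\in\{m,m_0\}.$$
For both choices of $m'$, \eqref{Same} shows that
$$\int K(x-x')\,dm'(x')=1,\qquad\int K(x-x')Z(x')\,dm'(x')\leq4Z(x),\qquad\int|U|^2dm'=\|U\|_2^2 .$$
Cauchy--Schwarz now gives
\begin{align*}
\Delta_{m',+}(x)^2&\leq4\int K(x-x')|U(x')|^2\,dm'(x'),\\
\Delta_{m',-}(x)^2&\leq\int K(x-x')\frac{Z(x)}{Z(x')}|U(x')|^2\,dm'(x').
\end{align*}
Integrate both with respect to $dm(x)$, using in the second that $K$ is even and $K*Z\leq4Z$. We get $\|\Delta_{m',\pm}\|_2\leq2\|U\|_2$, as required.
\end{proof}

\section{Slowly varying cut-offs}\label{SecDamp}

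We keep the notation of Sect.~\ref{SecTransfer} and now suppose that $A$ is $(n_1,\dots,n_d)$-dimensional. The slices of $\Lambda$ are those of $A$, lifted to the graph. The $(i-1)$-slices inside an $i$-slice are ordered by their \emph{height}, which is their coordinate $y_i$.

A \emph{scale} is a vector $t=(\lambda^{j_1},\dots,\lambda^{j_d})$ with integers $j_i\geq0$ and $\lambda^{j_i}\leq n_i$. The \emph{corner} $\Lambda_t$ is obtained by keeping the lowest $t_d$ of the $(d-1)$-slices of $\Lambda$, then the lowest $t_{d-1}$ of the $(d-2)$-slices in each of these, and so on. Thus $|\Lambda_t|=t_1\cdots t_d$. We take $M$ to be the number of scales,
$$M=\prod_{i=1}^d\big(1+\lfloor\log_\lambda n_i\rfloor\big).$$
Throughout this section we assume that $\|F_B\|_1\leq M$ and that $M$ is large in terms of $d$.

\begin{definition}
A continuous function $v$ is an \emph{$(i,\delta)$-damper} if it depends only on $x_0,\dots,x_i$, has spectrum in $\{y_i\leq0\}$, and satisfies $|v|\leq1$ and $\int|1-v|^2dx_i\leq\delta$ everywhere.
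\end{definition}

To check the last condition we will use that $|v|\leq1$ implies
\begin{equation}\label{Mean}
\int|1-v|^2dx_i\leq2-2\Re\int v\,dx_i .
\end{equation}
Dampers hardly affect inner products with a corner. This is the observation on which \cite{MPS} rests, and like Hanson \cite{Hanson} we apply it one variable at a time.

\begin{lemma}\label{Damp}
Let $S$ be an $i$-slice whose $(i-1)$-slices have heights $h_1<h_2<\cdots$. Let $G$ be continuous, with $|G|\leq1$ and spectrum in $\{y_i\leq h_T\}$, and let $v$ be an $(i,\delta)$-damper. Then
$$|\langle Gv,F_S\rangle-\langle G,F_S\rangle|\leq Q\sqrt{\delta T}.$$
\end{lemma}

\begin{proof}
Freeze all variables except $x_i$. The function $G(v-1)$ has $L^2$-norm at most $\sqrt\delta$ and no frequency above $h_T$. In that range $F_S$ has at most $T$ non-zero coefficients, each of modulus at most $\int|F_S|\,dx_i$. Apply Cauchy--Schwarz, integrate over the other variables, and use $\|F_S\|_1\leq\|F\|_1\leq Q$.
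\end{proof}

Next we show that half of every corner is covered by a few pieces whose differences can be added together very many times without producing long words. Call $Y\subset\Lambda$ an \emph{$R$-cell} if $R(Y-Y)\subset2\Lambda-2\Lambda$.

We need two results about a finite set $X\subset\Z^{d+1}$ and a number $D\geq2$. The Balog--Szemer\'edi--Gowers theorem \cite[Sect.~2.5]{TV} states that if $\|F_X\|_4^4\geq|X|^3/D$, then some $X'\subset X$ has $|X'|\geq D^{-C}|X|$ and $|X'+X'|\leq D^C|X'|$. A theorem of T.~Sanders \cite[Theorem~1.1]{Sanders} implies that if $|X+X|\leq D|X|$, then $2X-2X$ contains a progression
\begin{equation}\label{GAP}
P=\{b_1z_1+\dots+b_rz_r:\ b_j\in\Z,\ |b_j|\leq N_j\}
\end{equation}
with $r\leq C\log^6D$ and $|P|\geq\exp(-C\log^7D)|X|$.

\begin{lemma}\label{Cells}
There is a set $\Omega\subset\Lambda$ that contains at least half of every corner and, for every integer $R\geq2$, is a union of at most $R^{L^{30}}$ $R$-cells.
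\end{lemma}

\begin{proof}
Fix a scale $t$. Define smooth positive functions by $f_d=(1+|F|^2)^{1/2}$ and $f_{i-1}=\int f_i\,dx_i$. By \eqref{Fibre} we have $f_0\leq Q$. For $1\leq i\leq d$ let
$$\rho_i=\frac{f_i}{Q^3t_if_{i-1}},\qquad v_i=\frac1{1+\rho_i^\flat},$$
where $\flat$ is taken in direction $i$. Then $|v_i|\leq\min(1,1/\rho_i)$. As a function of $e(-x_i)$, $v_i$ extends holomorphically to the unit disc, so $\int v_i\,dx_i=(1+Q^{-3}t_i^{-1})^{-1}$. By \eqref{Mean} it is an $(i,2Q^{-3}t_i^{-1})$-damper.

Let $a\in\Lambda_t$ and let $S_i$ be the $i$-slice containing $a$. Lemma~\ref{Damp} shows that $\langle e(a\cdot x)v_1\cdots v_i,F_{S_i}\rangle$ is within $\sqrt{2/Q}$ of
$$\langle e(a\cdot x)v_1\cdots v_{i-1},F_{S_i}\rangle=\langle e(a\cdot x)v_1\cdots v_{i-1},F_{S_{i-1}}\rangle .$$
Hence $F'=F\,\overline{v_1\cdots v_d}$ satisfies $\Re\widehat{F'}(a)\geq1/2$. Moreover $\|F'\|_1\leq Q$ and $\|F'\|_\infty\leq Q^{3d+1}|\Lambda_t|$. For every $X\subset\Lambda_t$, H\"older's inequality (used as in \cite{Bedert}) gives
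$$(|X|/2)^4\leq\|F_X\|_4^4\,\|F'\|_1^3\,\|F'\|_\infty\leq Q^{3d+4}\,|\Lambda_t|\,\|F_X\|_4^4 .$$

If $|X|\geq|\Lambda_t|/2$, we therefore find $X'\subset X$ with $|X'|\geq Q^{-C_d}|\Lambda_t|$ and $|X'+X'|\leq Q^{C_d}|X'|$. Sanders' theorem provides a progression $P\subset2X'-2X'$ as in \eqref{GAP}, with $r\leq L^{29}$. By Ruzsa's covering lemma and the Pl\"unnecke--Ruzsa inequality \cite{TV}, $X'$ is covered by at most $|3X'-2X'|/|P|\leq\exp(L^{29})$ translates of $P-P$. Cut each range $[-2N_j,2N_j]$ into at most $5R$ intervals of length at most $N_j/R$. This splits a translate of $P-P$ into at most $(5R)^r$ sets $Y$ with $R(Y-Y)\subset P\subset2\Lambda-2\Lambda$.

Starting with $X=\Lambda_t$, remove such sets $X'$ until less than half of $\Lambda_t$ is left. This takes at most $Q^{C_d}$ steps. Let $\Omega$ be the union of the removed sets over all $M$ scales. It is a union of at most $MQ^{C_d}\exp(L^{29})(5R)^{L^{29}}\leq R^{L^{30}}$ $R$-cells.
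\end{proof}

From now on complexity is measured relative to this set $\Omega$.

\begin{lemma}\label{Cutoff}
Let $\ell\geq L^{30}$ be an integer with $8\ell^2\leq k$, let $1\leq i\leq d$ and let $T\geq1$. Let $\sigma\geq0$ be a polynomial in $x_0,\dots,x_i$ of complexity at most $\ell$ with $\|\sigma\|_{[i]}\leq e^\ell/T$. Then there is an $(i,\exp(2\ell^6)/T)$-damper $v$ such that
\begin{itemize}
\item[(i)] $|v|\leq e^{-\ell}$ wherever $\sigma\geq e^{-\ell}$;
\item[(ii)] there are a random weight $Z$ and polynomials $P_x$ of length at most $4\ell^2$ with
$$|v(x')-P_x(x')|\leq e^{-\ell}\,\E\,\omega_Z(x,x')^{1/(2d)}\qquad\text{for all }x,x'.$$
\end{itemize}
\end{lemma}

\begin{proof}
If $\|\sigma\|_{\cA}<e^{-\ell}$ we take $v=Z=P_x=1$, so assume otherwise. Put
$$\beta=\ell^{-2},\qquad\Theta=\exp(6\ell^3),\qquad\kappa=9\Theta^2,\qquad R=\lceil\kappa^2\rceil\leq\exp(25\ell^3).$$

\emph{Step 1: splitting $\sigma$.} By Lemma~\ref{Cells} the spectrum of $\sigma$ can be partitioned into at most $(2R^\ell+1)^\ell\leq\exp(\ell^6)$ parts, each lying in a signed sum $\pm Y_1\pm Y_2\pm\cdots$ of at most $\ell$ $R$-cells. Split $\sigma$ into pieces accordingly. Choose a piece with probability proportional to its norm $\|\cdot\|_{\cA}$, and divide it by that norm. This gives a random polynomial $f$ with
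\begin{equation}\label{Pieces}
\|f\|_{\cA}=1,\qquad\sigma=\|\sigma\|_{\cA}\,\E f,\qquad\E\|f\|_{[i]}\leq\exp(\ell^6+2\ell)/T .
\end{equation}
The spectrum of $|f|^2$ lies in $E=\sum_j(Y_j-Y_j)$. By the definition of a cell, $RE$ consists of words of length at most $4\ell$.

\emph{Step 2: the weights.} Theorem~\ref{MPSK} gives
$$|RE|\leq(2|\Lambda|)^{4\ell}\leq\exp(C\ell M)\leq\exp(e^{\ell/2})\leq e^R .$$
So $|(n+1)E|\leq e|nE|$ for some $0\leq n<R$. The polynomial $W=F_{(n+1)E}\overline{F_{nE}}/|nE|$ satisfies $\hat W=1$ on $E$, $\|W\|_1\leq\sqrt e$ and $\|W\|_\infty\leq\exp(e^{\ell/2})$. By the theorem of M.~Riesz \cite[Ch.~VII]{Zygmund}, the operation $\flat$ in direction $i$ has norm at most $C/(p-1)$ on $L^p$ for $1<p\leq2$. The choice $p=1+e^{-\ell/2}$ gives $\|W^\flat\|_1\leq Ce^{\ell/2}\leq e^\ell$.

Thus $\rho=\frac12(K+e^{-\ell}|W^\flat|)$ is non-negative with integral at most $1$. Following Rubio de Francia \cite{RdF}, we set
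$$Z=1+\Theta\sum_{j\geq0}2^{-j}\rho^{*j}*|f|^2,\qquad H=Z^\flat ,$$
where the term $j=0$ is $|f|^2$. Both are polynomials in $x_0,\dots,x_i$ with spectrum in $E$, and $\rho*Z\leq2Z$. So $Z$ is a weight. Since $H=W^\flat*Z$ and $\|H\|_{\cA}=\|Z\|_{\cA}$, we also have
\begin{equation}\label{Hbounds}
1\leq Z=\Re H\leq|H|\leq\min(4e^\ell Z,\,3\Theta).
\end{equation}

\emph{Step 3: the damper.} Using the principal branch, define
$$\Xi=\E H^\beta,\qquad v=1/\Xi .$$
For $|\phi|<\pi/2$ we have $\cos\beta\phi\geq\max(\cos^\beta\phi,\frac12)$, the first bound by concavity of $\log\cos$. Hence
\begin{equation}\label{Xi}
\Re\Xi\geq\E Z^\beta\geq1\qquad\text{and}\qquad\Re\Xi\geq\tfrac12\E|H|^\beta .
\end{equation}
As a function of $e(-x_i)$, each $H$ extends holomorphically to the unit disc with real part at least $1$, so $v$ extends holomorphically too. Evaluating at the centre gives
$$\int v\,dx_i=\Big(\E\Big(\int Z\,dx_i\Big)^\beta\Big)^{-1}\geq1-\E\int(Z-1)\,dx_i .$$
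Now $\int|f|^2dx_i\leq\|f\|_{[i]}\|f\|_{\cA}$ everywhere, so $\int(Z-1)\,dx_i\leq2\Theta\|f\|_{[i]}$. By \eqref{Mean} and \eqref{Pieces}, $v$ is an $(i,\exp(2\ell^6)/T)$-damper.

At a point where $\sigma\geq e^{-\ell}$ we have $\E|f|\geq e^{-2\ell}$. There
$$\Re\Xi\geq\Theta^\beta\,\E|f|^{2\beta}\geq e^{6\ell}\,\E|f|^2\geq e^{2\ell},$$
which proves (i).

\emph{Step 4: Taylor expansion.} Fix $x$ and $x'$, and let $q=1-\Xi(x')/\Xi(x)$. Then
\begin{equation}\label{Taylor}
v(x')=v(x)\sum_{j=0}^{\ell-1}q^j+v(x')q^\ell .
\end{equation}
Put $\zeta=\log H(x')-\log H(x)$. By \eqref{Xi},
$$|q|\leq2\,\frac{\E\big(|H(x)|^\beta|e^{\beta\zeta}-1|\big)}{\E|H(x)|^\beta}.$$
As $1\leq|H|^\beta\leq e^{7\ell}$, Jensen's inequality gives $|q|^\ell\leq2^\ell e^{7\ell}\,\E|e^{\beta\zeta}-1|^\ell$. Using $|\zeta|^\ell\leq(4d\ell)^\ell e^{|\zeta|/(4d)}$ and $\ell\geq4d$, we find
$$|e^{\beta\zeta}-1|^\ell\leq(\beta|\zeta|)^\ell e^{|\zeta|/\ell}\leq(4d/\ell)^\ell e^{|\zeta|/(2d)} .$$
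Finally $e^{|\zeta|}\leq4e^{\pi+\ell}\omega_Z(x,x')$ by \eqref{Hbounds}. Altogether
\begin{equation}\label{Remainder}
|q|^\ell\leq(C_d/\ell)^\ell\,\E\,\omega_Z(x,x')^{1/(2d)}\leq\tfrac12e^{-\ell}\,\E\,\omega_Z(x,x')^{1/(2d)}.
\end{equation}

It remains to replace $\Xi(x')$ by a polynomial. By \eqref{Hbounds} we have $|H/\kappa-1|^2\leq1-1/\kappa$. So
$$\widetilde\Xi=\kappa^\beta\,\E\sum_{j=0}^R\binom\beta j(H/\kappa-1)^j$$
satisfies $|\Xi-\widetilde\Xi|\leq2\kappa^2e^{-\kappa/2}\leq e^{-\Theta}$. Each term has spectrum in the corresponding set $RE$, so $\widetilde\Xi$ has length at most $4\ell$. Let
$$P_x(x')=v(x)\sum_{j=0}^{\ell-1}\big(1-\widetilde\Xi(x')/\Xi(x)\big)^j .$$
This has length at most $4\ell^2$. It differs from the first term on the right of \eqref{Taylor} by at most $\exp(C\ell^2-\Theta)\leq\frac12e^{-\ell}$. Together with \eqref{Remainder} and $\omega_Z\geq1$, this proves (ii).
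\end{proof}

\section{Multidimensional sets of integers}\label{SecMain}

\begin{proof}[Proof of Theorem~\ref{Main}]
The number $M$ of scales is at least $c^d\prod_i\log n_i$, so we must show that $\|F_B\|_1\geq c_dM$. Since $\|F_B\|_1\geq1$, we may assume that $M$ is large in terms of $d$. We may also assume that $\|F_B\|_1\leq M$. Put
$$\ell_1=\lceil L^{30}\rceil,\qquad\ell_{i+1}=\ell_i^{100},\qquad J_i=\ell_i^7 .$$
As $L\leq2d\log\log(n_1\cdots n_d)$, a suitable choice of the exponent in the theorem ensures that $k\geq J_d^6$. Thus Sects.~\ref{SecTransfer} and~\ref{SecDamp} apply.

Divide the scales into \emph{blocks}. The block $b=(b_1,\dots,b_d)$ consists of the scales whose exponents $j_i$ lie in
$$I_i(b)=\{j:\ b_iJ_i\leq j<(b_i+1)J_i,\ \lambda^j\leq n_i\}.$$
Here the $b_i$ are non-negative integers, and we consider only non-empty blocks. There are at most $M$ of them.

\emph{Step 1: a polynomial for each block.} Fix $b$. We define a polynomial $G_S$ for every slice $S$. For a point $a$ let $G_{\{a\}}=e(a\cdot x)$ if $a\in\Omega$, and $G_{\{a\}}=0$ otherwise. If $S$ is an $i$-slice with $(i-1)$-slices $S_1,S_2,\dots$ in order of height, apply Lemma~\ref{Poly} with $J=J_i$, $I=I_i(b)$ and $\Phi_r=G_{S_r}$ to obtain $G_S$ and $s_S$. Condition (A) holds at every stage because $J_i^5=J_{i+1}^{1/20}$. We write $G_b=G_\Lambda$. Applying Lemma~\ref{Poly}(ii) $d$ times gives
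\begin{equation}\label{BlockGain}
\langle G_b,F\rangle=c_0^d\sum_{t\text{ in }b}\frac{|\Omega\cap\Lambda_t|}{|\Lambda_t|},\qquad\text{and so}\qquad\sum_b\langle G_b,F\rangle\geq\tfrac12c_0^dM .
\end{equation}

For a slice $S$ let $w(S)$ be the product of the numbers $w_r$ along the chain of slices from $S$ up to $\Lambda$, where $w_r=0$ for $r>T$ and $w(\Lambda)=1$. Let $\sigma_{b,i}=\sum_Sw(S)s_S$, summed over the $i$-slices. In Lemma~\ref{Poly} we have $\sum_rw_r\leq|I|$, so these $w(S)$ add up to at most $M$. Repeated use of Lemma~\ref{Poly}(iii) shows that
\begin{equation}\label{Dominate}
|G_b|^2\leq J_d^{3d}\sigma_{b,i}\leq M\sigma_{b,i}\qquad(1\leq i\leq d).
\end{equation}

\emph{Step 2: the test function.} For each $b$ and $i$, let $\sigma$ be the sum of $\sigma_{b',i}$ over the blocks $b'$ with $b'_i\geq b_i+2$. We have $M^2\exp(J_i^{1/8})\leq e^{\ell_i}$. So, by Lemma~\ref{Poly}(iv), $\sigma$ satisfies the hypotheses of Lemma~\ref{Cutoff} with $\ell=\ell_i$ and $T=\lambda^{(b_i+2)J_i}$. Call the resulting damper $v_{b,i}$, and set
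$$g_b=G_b\,v_{b,1}\cdots v_{b,d},\qquad g=\sum_bg_b .$$

We claim that $|g|\leq2^d+1$. Fix a point, and suppose that both $|g_b|$ and $|g_{b'}|$ exceed $1/M$ there. By \eqref{Dominate} we have $\sigma_{b',i}\geq M^{-3}\geq e^{-\ell_i}$ for every $i$. If $b_i'\geq b_i+2$, then Lemma~\ref{Cutoff}(i) gives $|v_{b,i}|\leq e^{-\ell_i}<1/M$, a contradiction. By symmetry $|b_i-b_i'|\leq1$ for all $i$. So at most $2^d$ terms exceed $1/M$ in modulus. Each of these is at most $1$, and the other terms contribute at most $1$ in total.

\emph{Step 3: the inner product on $\T^{d+1}$.} Fix $b$, and for an $i$-slice $S$ put
$$\epsilon(S)=\langle G_Sv_{b,1}\cdots v_{b,i},F_S\rangle-\langle G_S,F_S\rangle .$$
This is zero for points. For $i\geq1$ we apply Lemma~\ref{Damp} with $T=\lambda^{\max I_i(b)}\leq\lambda^{(b_i+1)J_i}$. It shows that deleting $v_{b,i}$ changes the first inner product by at most $Q\exp(\ell_i^6)\lambda^{-J_i/2}\leq1/M$. The remaining dampers do not depend on $x_i$, so Lemma~\ref{Poly}(ii) gives
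$$|\epsilon(S)|\leq\frac1M+\sum_rw_r|\epsilon(S_r)| .$$
By induction $|\epsilon(\Lambda)|\leq dM^{-1}\prod_i|I_i(b)|$. Summing over the blocks and using \eqref{BlockGain}, we obtain
$$\Big|\int g\overline F\,dm\Big|\geq\tfrac12c_0^dM-d .$$

\emph{Step 4: restriction to the circle.} Fix $b$. Let $Z_i$ and $P_{i,x}$ be given by Lemma~\ref{Cutoff}(ii) for $v_{b,i}$, and let $P_x=G_bP_{1,x}\cdots P_{d,x}$. Its length is at most $J_d^5+4d\ell_d^2\leq k/2$. Write $\alpha_i=\E\,\omega_{Z_i}(x,x')^{1/(2d)}\geq1$. Then
$$|g_b(x')-P_x(x')|\leq\prod_{i=1}^d(1+e^{-\ell_1}\alpha_i)-1\leq2^de^{-\ell_1}\prod_{i=1}^d\alpha_i\leq2^de^{-\ell_1}\cdot\frac1d\sum_{i=1}^d\E\,\omega_{Z_i}(x,x')^{1/2},$$
the last step by the arithmetic--geometric mean inequality and Jensen's inequality. We apply Lemma~\ref{Transfer} with the weight $Z_i$ for a uniformly random $i$, and get
$$\Big|\int g_b\overline F\,d(m-m_0)\Big|\leq2^{d+3}e^{-\ell_1}Q^2\leq\frac1M .$$
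Since $F=F_B$ on the support of $m_0$, Steps 2 and 3 now give
$$(2^d+1)\|F_B\|_1\geq\Big|\int g\overline F\,dm_0\Big|\geq\tfrac12c_0^dM-d-1 .$$
As $M$ is large, $\|F_B\|_1\geq c^dM$.
\end{proof}

\section{Additive structure and the degree of the isomorphism}\label{SecEnd}

Theorem~\ref{Main} restricts the structure of sets whose norm is bounded by any fixed power of the logarithm. Fix $\alpha<d$ and $\varepsilon>0$, and let $B\subset\Z$ be sufficiently large with $\|F_B\|_1\leq\log^\alpha|B|$. Then $B$ is not Freiman isomorphic of degree $(\log\log|B|)^{C_d}$ to any $(n_1,\dots,n_d)$-dimensional set with all $n_i\geq|B|^\varepsilon$. The boxes in the introduction show that this fails for every $\alpha>d$.

The lower bound in Theorem~\ref{Main} is optimal, but we have no reason to think that the degree is. The exponent $C_d$ given by the proof grows exponentially with $d$, and we have not tried to optimise it. The natural remaining problem is the following.

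\begin{question}
Does Theorem~\ref{Main} hold with a degree that depends only on $d$? Does it hold with $k=2$?
\end{question}

Our argument does not answer this. It uses a degree that grows with $M$ in three places: the repeated squaring in Lemma~\ref{Factor}, the Taylor expansion in Lemma~\ref{Cutoff}, whose error must beat the loss $Q^2$, and the polynomials attached to the blocks.

\end{document}
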